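\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bfb{{\mathbf b}}\def\bfe{{\mathbf e}}\def\bfm{{\mathbf m}}
\def\bfv{{\mathbf v}}\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}
\def\bfxi{{\boldsymbol\xi}}
\def\calA{{\mathcal A}}\def\calG{{\mathcal G}}\def\calP{{\mathcal P}}
\def\calS{{\mathcal S}}\def\calV{{\mathcal V}}
\def\N{{\mathbb N}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\alp{{\alpha}}\def\gam{{\gamma}}\def\del{{\delta}}\def\Del{{\Delta}}
\def\tet{{\theta}}\def\kap{{\kappa}}\def\lam{{\lambda}}\def\ome{{\omega}}
\def\eps{\varepsilon}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[One-parameter families of ternary forms]{A Khintchine theorem for one-parameter families of ternary forms}
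\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be an indefinite irreducible real ternary form of degree $k\geq 2$, outside one explicit class of quadratic forms. Under a monotonicity condition on $\tet$, we show that
$$|F(x_1,x_2-\alp x_3,x_3)|<\tet(|\bfx|)$$
has infinitely many primitive integer solutions for almost all $\alp$ as soon as $\sum n^{2-k}\tet(n)$ diverges. For $k=3$ we prove that almost every form in this one-parameter family takes a dense set of values. Both results come from an asymptotic formula, valid at all scales, for the number of rational points near almost every translate of a planar curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an indefinite real ternary form of degree $k\geq 2$, and write $|\bfx|=\max_i|x_i|$. This paper concerns the integer solutions of
\begin{equation}\label{ineq}
|F(\bfx)|<\tet(|\bfx|).
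\end{equation}
A volume computation predicts about $P^{3-k}\tet(P)$ solutions of size $P$. For a typical form one therefore expects values as small as $P^{k-3}$. More precisely, there should be infinitely many solutions exactly when
\begin{equation}\label{series}
\sum_{n\geq 1}n^{2-k}\tet(n)=\infty.
\end{equation}
The degree $k=3$ is critical. Here the series diverges logarithmically for constant $\tet$, so a typical ternary cubic form should satisfy the analogue of the Oppenheim conjecture, but only just.

Such statements are known when one averages over the whole group ${\rm SL}_3(\R)$. After work of Ghosh and Kelmer \cite{GK}, Athreya and Margulis \cite{AM} and others, Kleinbock and Skenderi \cite{KS} established the volume criterion for $F\circ h$ and almost all $h\in{\rm SL}_3(\R)$, using Rogers' second moment formula. That formula is not available in a family with a single parameter. Bourgain \cite{Bou} for $k=2$, and Schindler \cite{Sch} for $k\geq 3$, treated diagonal forms with one generic coefficient. They found values of size $P^{k-12/5+\eps}$, and of size $P^{k-3+\eps}$ under the Lindel\"of hypothesis; see \cite{GKu} for inhomogeneous versions. The proof of the Riemann hypothesis announced in November 2026 (see \cite{Banks}) would make the latter bound unconditional. Because of the factor $P^\eps$, however, this bound yields neither the criterion (\ref{series}) nor bounded values of a cubic form.

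We prove the exact criterion for the one-parameter family
$$F_\alp(\bfx):=F(x_1,x_2-\alp x_3,x_3),\qquad \alp\in\R.$$
The form $F$ need not be diagonal, its coefficients are subject to no Diophantine condition, and no information on the zeta function is used.

\begin{theorem}\label{thm1}
Let $F$ be an indefinite real ternary form of degree $k\geq 2$ which is irreducible over $\R$. If $k=2$, assume that $F$ is not of the shape $cx_2x_3+G(x_1,x_3)$.

(a) Let $\tet:\N\to\R_{>0}$ be such that $\tet(n)n^{1-k}$ is non-increasing. If (\ref{series}) holds, then for almost all $\alp$ the inequality $|F_\alp(\bfx)|<\tet(|\bfx|)$ has infinitely many primitive solutions $\bfx\in\Z^3$. If (\ref{series}) fails, then for almost all $\alp$ it has only finitely many integer solutions in every closed cone on which $x_3\,\partial F_\alp/\partial x_2$ vanishes only at the origin.

(b) For almost all $\alp$, every $\eps>0$ and all large $P$ one has
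$$\min_{\substack{\bfx\in\Z^3\\ |\bfx|\asymp P}}|F_\alp(\bfx)|\ll P^{k-3}(\log P)^{1+\eps}.$$

(c) If $k=3$, then for almost all $\alp$ the values of $F_\alp$ at primitive integer points are dense in $\R$.
\end{theorem}

Some restriction on the cone is needed in part (a). If the curve $F=0$ has a tangent $x_1=rx_3$ with $r$ rational, at a real point with $x_3\neq 0$, then Dirichlet's theorem produces values of size $|\bfx|^{k-4}$ on that plane. We also stress that our family is not the one in \cite{Bou,Sch}. Every nonsingular indefinite diagonal form is an admissible $F$, but we do not obtain the criterion (\ref{series}) when the parameter is a diagonal coefficient.

The curve $F_\alp=0$ is a translate of the curve $F=0$, and Theorem \ref{thm1} is deduced from a result on rational points near translates. Let $I$ be a compact interval of positive length and let $g$ be smooth in a neighbourhood of $I$. Let $\psi:\N\to(0,1/2)$ be non-increasing. For integers $q\geq 1$ and $a\in qI$ choose any interval $J_{a,q}\subset[-\psi(q),\psi(q)]$, possibly empty. Set
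\begin{equation}\label{defnu}
\nu_q(\alp):=\sharp\{(a,b)\in\Z^2:\ a/q\in I,\ q(g(a/q)+\alp)-b\in J_{a,q}\},
\end{equation}
and
$$\mu_q:=\int_0^1\nu_q(\alp)\d\alp=\sum_{a\in qI}|J_{a,q}|,\qquad \Psi(Q):=\sum_{q\leq Q}q\psi(q).$$
In the basic case $J_{a,q}=[-\psi(q),\psi(q)]$, the function $\nu_q$ counts the points $(a/q,b/q)$ within vertical distance $\psi(q)/q$ of the graph of $g+\alp$, and $\mu_q\sim 2|I|q\psi(q)$.

\begin{theorem}\label{thm2}
Assume that
\begin{equation}\label{hyp}
g'',\quad g'''\quad\text{and}\quad 2g''g''''-3(g''')^2\quad\text{have no zeros in } I.
\end{equation}
Then for almost all $\alp$ and every $\eps>0$ one has
$$\sum_{q\leq Q}\nu_q(\alp)=\sum_{q\leq Q}\mu_q+O\big(1+\Psi(Q)^{3/4+\eps}\big).$$
If $\psi(q)\ll 1/q$, then the exponent $3/4$ may be replaced by $1/2$. The implied constant is independent of $Q$.
\end{theorem}

This is an analogue of Schmidt's quantitative form \cite{Schmidt} of Khintchine's theorem. For an individual curve, work of Huxley \cite{Hux}, Beresnevich, Dickinson and Velani \cite{BDV}, Vaughan and Velani \cite{VV} and Huang \cite{HuangC} gives the expected number of rational points of height $Q$ down to distance $Q^{-2+\eps}$. The circle $u^2+v^2=3$ shows that the exponent $2$ is the limit in general. Theorem \ref{thm2} continues to distance $Q^{-3}$ and beyond, until the expected total number of points becomes finite. In the last section we apply the same method to simultaneous approximation on curves with exponents larger than one.

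Non-vanishing curvature alone is not enough for Theorem \ref{thm2}. For $g(u)=u^2$ the support of $\nu_q$ in $[0,1]$ has measure at most $2\psi(q)s(q)$, where $s(q)$ is the number of squares modulo $q$. The standard mean value bound for multiplicative functions gives $\sum_{q\leq Q}s(q)\ll Q^2(\log Q)^{-1/2}$. If $\psi(q)=1/(q^2\log q)$ for large $q$, it follows that $\sum_q\nu_q(\alp)$ is finite almost everywhere, although $\Psi$ is unbounded. This is why parabolas are excluded in Theorem \ref{thm1}.

Like \cite{Bou,Sch} we estimate a variance. In place of the Lindel\"of hypothesis we use the classical observation that $\nu_q$ has period $1/q$, so that a given frequency occurs only for the divisors $q$ of that frequency. This leaves us with rational points near the surface given by $g(u)-g(u')$. Huang's theorem on hypersurfaces \cite{Huang}, which was brought into this subject in \cite{Sch}, would then give the exponent $k-3+\eps$.

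Most of the work goes into removing the $\eps$, which arises both from the divisor bound and from Huang's theorem. For the first loss we sort the denominators by their large prime factors, with a factorization that goes back to Erd\H os \cite{Erd}. This forces us to gain a power of $Q$ over Huang's bound for the off-diagonal points that lie extremely close to the surface. We do so in Proposition \ref{prop2}, by combining the determinant method of Bombieri and Pila \cite{BP}, in the approximate form used by Heath-Brown \cite{HB}, with an analysis of clusters on planes and on lines.

\medskip
{\bf Notation:} We write $e(x)=e^{2\pi ix}$, and $\Vert x\Vert$ is the distance from $x$ to $\Z$. The sum of the divisors of $q$ is $\sigma(q)$. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $F$, $g$, $I$ and $\eps$, and in statements about almost all $\alp$ also on $\alp$.

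\section{Reduction to a count of pairs}

Throughout we assume that $g''\neq 0$ on $I$. After changing the signs of $g$, $\alp$, $b$ and $J_{a,q}$ we may take $g''>0$. We extend $g$ from $I$ to a member of the class
$$\calG:=\{g\in C^\infty(\R):\ g''>0,\ g'(\R)=\R\}.$$
This class is closed under the Legendre transform $g^*(y)=\sup_u(yu-g(u))$. We put
$$\Phi(u,u'):=g(u)-g(u'),$$
and for a finite set $\calS\subset\N$ we write
$$\Var(\calS):=\int_0^1\Big(\sum_{q\in\calS}(\nu_q(\alp)-\mu_q)\Big)^2\d\alp.$$

\begin{lemma}\label{lemvar}
For each $q$ let $m(q)\geq q^{1/2}$ be a divisor of $q$. Let $w:\N\to\R_{>0}$ satisfy
\begin{equation}\label{wcond}
\sum_{m\mid t,\ m^{22}\geq t}w(m)^{-1}\ll 1\qquad (t\in\N).
\end{equation}
Then
$$\Var(\calS)\ll\sum_{\substack{q,q'\in\calS\\ m(q)=m(q')}}w(m(q))\int_0^1\nu_q\nu_{q'}\d\alp+\sum_{q\in\calS}q^{-4}.$$
\end{lemma}

\begin{proof}
The function $\nu_q$ is a sum of $O(q)$ indicator functions of arcs, evaluated at $q\alp$. Its Fourier coefficients are therefore supported on $q\Z$, and $\hat\nu_q(jq)\ll q/|j|$. The frequencies with $|t|>m(q)^{22}\geq q^{11}$ contribute a function of $L^2$-norm $O(q^{-4})$ to $\nu_q$, and these are accounted for by the last sum.

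Let $h_m$ be the sum of the $\nu_q$ with $q\in\calS$ and $m(q)=m$. Then $\hat h_m$ is supported on $m\Z$. By the Cauchy--Schwarz inequality and (\ref{wcond}), the remaining frequencies contribute
$$\sum_{t\neq 0}\Big|\sum_{m\mid t,\ m^{22}\geq|t|}\hat h_m(t)\Big|^2\ll\sum_mw(m)\sum_t|\hat h_m(t)|^2=\sum_mw(m)\int_0^1h_m^2\d\alp.\qedhere$$
\end{proof}

By the divisor bound we may take $m(q)=q$ and $w(m)=m^\eps$. This gives
\begin{equation}\label{crude}
\Var(\calS)\ll\sum_{q\in\calS}\Big(q^\eps\int_0^1\nu_q^2\d\alp+q^{-4}\Big).
\end{equation}
Expanding the square, we see that
\begin{equation}\label{pairs}
\int_0^1\nu_q^2\d\alp\leq 2\psi(q)\,\sharp\{a,a'\in qI\cap\Z:\ \Vert q\Phi(a/q,a'/q)\Vert\leq 2\psi(q)\}.
\end{equation}
When $\psi(q)$ is close to $q^{-2}$ we cannot afford the factor $q^\eps$. There we use the following weights, which are bounded on average.

\begin{lemma}\label{lemw}
Let $0<\eta<1/2$. There are divisors $m(q)\geq q^{1-\eta}$ of $q$, and weights $1\leq w(m)\leq m^\eta$ satisfying (\ref{wcond}), such that
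$$\sum_{Q\leq q<2Q}w(m(q))\sigma(q)\ll_\eta Q^2.$$
\end{lemma}

\begin{proof}
Put $m(1)=w(1)=1$. For $q\geq 2$ write $q=p_1\cdots p_r$ with primes $p_1\leq\dots\leq p_r$. Let $l\geq 0$ be maximal with $p_1\cdots p_l\leq q^\eta$, and set $m(q)=p_{l+1}\cdots p_r$. For $m\geq 2$ with least prime factor $p$, define
$$U(m):=\left\lceil\frac{\log m}{\log p}\right\rceil,\qquad w(m):=\min\big(m^{\eta/4},2^{23U(m)}\big).$$

We check (\ref{wcond}) for $t\geq 2$. If $m^{22}\geq t$ and $U(m)=U$, then all prime factors of $m$ are at least $t^{1/(22U)}$. The integer $t$ has at most $22U$ such prime factors, counted with multiplicity, and hence at most $2^{22U}$ such divisors $m$. So the sum in (\ref{wcond}) is at most
$$t^{-\eta/88}\sum_{m\mid t}1+\sum_{U\geq 1}2^{-U}\ll 1.$$

Since $\sum_{q<2Q}\sigma(q)^2\ll Q^3$, it remains to show that $\sum_{Q\leq q<2Q}w(m(q))^2\ll Q$ for $Q\geq 2$. Let $A=100/\eta$, let $Y\geq e^{2A}$, and put $\beta=A/\log Y\leq 1/2$. Denote by $q_Y$ the largest divisor of $q$ composed of primes $p\leq Y$. Then $q_Y^\beta=\sum_{d\mid q_Y}h(d)$, where $h$ is multiplicative and $h(p^i)=p^{i\beta}(1-p^{-\beta})$. Therefore
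$$\sum_{q<2Q}q_Y^\beta\leq 2Q\prod_{p\leq Y}\Big(1+\frac{4e^A\beta\log p}{p}\Big)\ll Q,$$
and so
\begin{equation}\label{rankin}
\sharp\{q<2Q:\ q_Y>Q^\eta\}\ll Q^{1-100/\log Y}.
\end{equation}

The $q$ with $U(m(q))=1$ contribute $O(Q)$. Suppose that $Q\leq q<2Q$ and $U(m(q))=U\geq 2$. Then $p_{l+1}\leq Y_U:=(2Q)^{1/(U-1)}$. By the maximality of $l$ we have $q_Y>Q^\eta$ for every $Y\geq Y_U$. For each $U$ with $Y_U\geq e^{2A}$, the bound (\ref{rankin}) gives a contribution $\ll 2^{46U}e^{-50(U-1)}Q$, and this is summable over $U$. For all remaining $U$ together we use (\ref{rankin}) with $Y=e^{2A}$. It leaves $O(Q^{1-\eta/2})$ values of $q$, each with $w(m(q))^2\ll Q^{\eta/2}$.
\end{proof}

\section{A first counting problem}

Fix $R\geq 1$. For $g\in\calG$, let $N_g(Q,\del,s)$ be the number of $(q,a,a')\in\Z^3$ with
$$1\leq q\leq Q,\quad |a|,|a'|\leq Rq,\quad 0<|a-a'|\leq sq,\quad \Vert qg(a/q)-qg(a'/q)\Vert\leq\del.$$
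For $s\asymp 1$ the next bound is contained in \cite[Theorem 2]{Huang}. We need it uniformly as we approach the diagonal, and for this we run Huang's duality argument again, keeping track of $s$.

\begin{proposition}\label{prop1}
For $g\in\calG$, $Q\geq 1$ and $\del,s>0$ one has
$$N_g(Q,\del,s)\ll_{g,R,\eps}s\big(Q^{2+\eps}+\del Q^3\big).$$
\end{proposition}

\begin{proof}
Call $\beta$ admissible if $N_g(Q,\del,s)\ll_{g,R}s(Q^\beta+\del Q^3)$ for all $g\in\calG$ and all $R$. Trivially $3$ is admissible. We show that if $\beta\in(2,3]$ is admissible, then so is $\beta'=3-1/(\beta-1)$. This map sends $2+1/n$ to $2+1/(n+1)$, so the proposition will follow.

We may assume that $\del\leq 1/2$. By symmetry and dyadic decomposition, it suffices to show that $T\ll s(Q^{\beta'}+\del Q^3)$ for $0<s\leq R$, where $T$ counts the solutions with
$$Q\leq q<2Q,\qquad sq<h\leq 2sq,\qquad h:=a'-a.$$
Put $H=sQ$, and note that $T=0$ unless $H\geq 1/4$. For fixed $q$ and $h$, the function $a\mapsto qg((a+h)/q)-qg(a/q)$ is $O(H)$ and has derivative $\asymp s$. Hence
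$$T\ll QH^2(1+\del/s)=s(HQ^2+\del Q^3).$$
We may therefore suppose that $H>Q^{\beta'-2}$.

Let $L=\lfloor\min(Q^{1/(\beta-1)},1/(2\del))\rfloor$. Choose smooth non-negative functions $\ome_1,\ome_2$ of compact support, with $\ome_1=1$ on $[-R,R]$, with $\ome_2=1$ on $[1,2]$, and with $\ome_2$ supported in $[1/2,3]$. Majorizing by the Fej\'er kernel, we get $T\ll L^{-1}\sum_{0\leq j<L}|S_j|$, where
$$S_j:=\sum_{q,a,h}\ome_2\Big(\frac qQ\Big)\ome_1\Big(\frac aq\Big)\ome_2\Big(\frac h{sq}\Big)e\Big(jqg\Big(\frac{a+h}q\Big)-jqg\Big(\frac aq\Big)\Big).$$
Clearly $S_0\ll sQ^3$. For $j\geq 1$ we introduce
$$G_s(u,v):=\frac{g(u+sv)-g(u)}s=v\int_0^1g'(u+tsv)\d t,$$
which is smooth in $(s,u,v)$, including at $s=0$. Poisson summation in $a$ and $h$ gives
$$S_j=\sum_q\ome_2\Big(\frac qQ\Big)sq^2\sum_{m,n\in\Z}\iint\ome_1(u)\ome_2(v)e\big(\lam(G_s(u,v)-z_1u-z_2v)\big)\d u\d v,$$
with $\lam=jsq\gg H$ and $z=(z_1,z_2)=(m/(js),n/j)$.

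Writing $u'=u+sv$, we have
$$\nabla G_s=\Big(\frac{g'(u')-g'(u)}s,\ g'(u')\Big),\qquad \det\nabla^2G_s=-g''(u)g''(u'),$$
and $\nabla G_0=(vg''(u),g'(u))$. Thus $\nabla G_s$ is a diffeomorphism of $\R^2$ for each $s\in[0,R]$. Fix a compact set $Z\subset(0,\infty)\times\R$ whose interior contains the images of the support of $\ome_1(u)\ome_2(v)$ under all these maps. For $z\notin Z$, integration by parts bounds the integral by $O_A((\lam(1+|z|))^{-A})$ for every $A$. As $H>Q^{\beta'-2}$ and $j\leq Q$, these terms contribute $O(1)$ to $S_j$.

For $z\in Z$ we have $0<m\ll js$ and $n\ll j$. The phase has a unique critical point, given by $g'(u')=n/j$ and $g'(u)=(n-m)/j$. It is non-degenerate and depends smoothly on $(s,z)\in[0,R]\times Z$. By stationary phase with parameters \cite[Section 1.1]{Sog}, the integral equals $e(-q\vartheta)W(\lam)$, where
$$\vartheta=jg^*\Big(\frac nj\Big)-jg^*\Big(\frac{n-m}j\Big),\qquad W^{(i)}(\lam)\ll_i\lam^{-1-i}\quad(i\geq 0),$$
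uniformly in $s$ and $z$. By Poisson summation in $q$, each such pair $(m,n)$ contributes
$$\ll_A\frac{Q^2}j(1+Q\Vert\vartheta\Vert)^{-A}$$
to $S_j$. Since $Q/L\geq Q^{\beta'-2}$, the pairs with $\Vert\vartheta\Vert>1/L$ contribute $O(1)$ in total.

The remaining triples $(j,n,n-m)$ are counted by $N_{g^*}$, with a larger value of $R$. As $\beta$ is admissible, for $L_1\leq L$ the number of those with $j\leq L_1$ is $\ll s(L_1^\beta+L_1^3/L)\ll sL_1^\beta$. Summing over dyadic ranges of $j$, we arrive at
$$T\ll\frac{sQ^3}L+sQ^2L^{\beta-2}+1\ll s\big(\del Q^3+Q^{\beta'}\big).\qedhere$$
\end{proof}

Adding the $O(Q^2)$ triples with $a=a'$, we deduce from (\ref{pairs}) that
\begin{equation}\label{block}
\sum_{Q\leq q<2Q}\int_0^1\nu_q^2\d\alp\ll\psi(Q)Q^{2+\eps}+\psi(Q)^2Q^3.
\end{equation}

\section{A second counting problem}

In this section we assume (\ref{hyp}). For $\bfy=(q,a,a',c)\in\Z^4$ with $q\geq 1$ we write
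$$p(\bfy):=\Big(\frac aq,\frac{a'}q\Big),\qquad E(\bfy):=\frac cq-\Phi(p(\bfy)).$$
There are $\asymp Q^2$ vectors with $q\leq Q$, $p(\bfy)\in I^2$, $a=a'$ and $E(\bfy)=0$. We show that, very close to the surface, these outnumber all the others by a power of $Q$.

\begin{proposition}\label{prop2}
Let $\gam=1/300$. The number of $\bfy\in\Z^4$ with
$$1\leq q\leq Q,\qquad p(\bfy)\in I^2,\qquad a\neq a',\qquad |E(\bfy)|\leq q^{-3+\gam}$$
is $O(Q^{2-\gam+\eps})$.
\end{proposition}

These conditions survive division of $\bfy$ by a common factor. It is therefore enough to count primitive vectors with $Q\leq q<2Q$, for large $Q$. We put
$$\tau:=Q^{-3+\gam},\qquad s:=Q^{-\gam},\qquad \rho:=Q^{-1-\gam}.$$
By Proposition \ref{prop1}, the vectors with $|a-a'|\leq sq$ number $O(Q^{2-\gam+\eps})$. Let $\calP$ be the set of the remaining primitive vectors. They satisfy $|E(\bfy)|\leq\tau$. Distinct fractions $c/q$ differ by at least $1/(4Q^2)>2\tau$, so $p$ is injective on $\calP$.

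We tile the plane by half-open squares $B$ of side $\rho$, which we call cells. Let $\calP_B$ be the set of $\bfy\in\calP$ with $p(\bfy)\in B$, and let $n_B=\sharp\calP_B$. We first show that few cells are occupied, and then treat the cells with $n_B\geq 3$.

The hypothesis (\ref{hyp}) enters through the function $\kap:=g'''/(g'')^{3/2}$. It says that neither $\kap$ nor $\kap'$ vanishes on $I$. Hence
\begin{equation}\label{kappa}
|\kap(u)+\kap(u')|\gg 1,\qquad |\kap(u)-\kap(u')|\gg|u-u'|\qquad(u,u'\in I).
\end{equation}

\begin{lemma}\label{lemocc}
The number of cells with $n_B\geq 1$ is $O(Q^{2-\gam})$.
\end{lemma}

\begin{proof}
Group the cells into squares of side $\rho_1\asymp Q^{-21/22}$. Consider one such square which contains a point $p_0=(u_0,u_0')$ of $p(\calP)$. For $\bfy\in\calP$ with $p(\bfy)=(u,u')$ in this square, define $X,Y,Z$ by
$$u-u_0=\frac{\rho_1(X+Y)}{\sqrt{2g''(u_0)}},\qquad u'-u_0'=\frac{\rho_1(X-Y)}{\sqrt{2g''(u_0')}},$$
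$$\frac cq=\Phi(p_0)+(p(\bfy)-p_0)\cdot\nabla\Phi(p_0)+\rho_1^2Z.$$
Then $X,Y\ll 1$. By Taylor's theorem, $Z=XY+\rho_1W$ with
$$W=C(X,Y)+O(\rho_1+\tau\rho_1^{-3})=C(X,Y)+O(Q^{-1/22}),$$
where
$$C(X,Y)=\frac{\kap(u_0)(X+Y)^3-\kap(u_0')(X-Y)^3}{12\sqrt2}.$$

Take any ten such vectors $\bfy$, and form the $10\times 10$ determinant of the quadratic monomials in their coordinates. It is an integer. The linear map $(q,qX,qY,qZ)\mapsto\bfy$ has determinant $\asymp\rho_1^4$, so the induced map on quadratic monomials has determinant $\asymp\rho_1^{20}$. We remove the factor $q^2$ from each row and subtract the column $XY$ from the column $Z$. Our integer is then $O(Q^{20}\rho_1^{21})$ times the determinant with rows
\begin{equation}\label{rows}
(1,\ X,\ Y,\ W,\ X^2,\ XY,\ Y^2,\ XZ,\ YZ,\ Z^2).
\end{equation}
These rows are bounded and $Q^{20}\rho_1^{21}\asymp Q^{-1/22}$. So the integer vanishes, and all the vectors (\ref{rows}) coming from our square lie in one hyperplane through the origin.

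Up to an error $O(Q^{-1/22})$, the vector (\ref{rows}) equals
$$(1,\ X,\ Y,\ C(X,Y),\ X^2,\ XY,\ Y^2,\ X^2Y,\ XY^2,\ X^2Y^2).$$
Let $\Pi(X,Y)$ be the scalar product of this vector with a unit normal to the hyperplane. The monomial $Y^3$ occurs only in $C$, where its coefficient has size $\asymp 1$ by (\ref{kappa}). Hence $\Pi$ is a polynomial of degree at most four whose largest coefficient has size $\asymp 1$.

We have $\Pi\ll Q^{-1/22}$ at each of our points. Since $\rho/\rho_1\ll Q^{-1/22}$, the same bound holds throughout each occupied cell of the square. By the Remez inequality in several variables \cite{BG}, the part of a fixed bounded set on which such a polynomial is $O(\del)$ has measure $O(\del^{1/4})$. The occupied cells therefore make up a proportion $O(Q^{-1/88})$ of the square. Their total number is $\ll\rho^{-2}Q^{-1/88}\leq Q^{2-\gam}$.
\end{proof}

For an occupied cell $B$ with centre $p_B$, introduce the linear coordinates
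$$z_0=q,\qquad (z_1,z_2)=(a,a')-qp_B,\qquad z_3=c-q\Phi(p_B)-(z_1,z_2)\cdot\nabla\Phi(p_B)$$
on $\R^4$. This substitution has determinant one. For a suitable constant $C_0$, the box
$$D_B:\qquad |z_0|\leq 2Q,\qquad |z_1|,|z_2|\leq 2Q\rho,\qquad |z_3|\leq C_0Q\rho^2$$
contains $\calP_B$, as well as the vectors $Q(1,p,\Phi(p))$ with $p\in B$. Its volume is $\asymp Q^4\rho^4=Q^{-4\gam}$. Thus $\calP_B$ spans a space of dimension at most three. We call a cell with $n_B\geq 3$ \emph{planar} if this dimension is three, and \emph{linear} if it is two.

\begin{lemma}\label{lemplane}
The sum of $n_B$ over all planar cells is $O(Q^{2-4\gam+\eps})$.
\end{lemma}

\begin{proof}
Let $B$ be planar. Let $\bfxi=(\xi_0,\xi_1,\xi_2,j)\in\Z^4$ be a primitive vector orthogonal to $\calP_B$, with $j\geq 0$, and put $|\bfxi|_B:=\max_{\bfy\in D_B}|\bfxi\cdot\bfy|$. The lattice $\Z^4\cap\bfxi^\perp$ has covolume equal to the Euclidean norm $|\bfxi|_2$.

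If the lattice points of a symmetric convex body span the ambient space, then their number is $O(\text{volume}/\text{covolume})$, by Blichfeldt's inequality. Moreover, $D_B$ contains a cone of height $|\bfxi|_B/|\bfxi|_2$ over $D_B\cap\bfxi^\perp$. Hence
\begin{equation}\label{nB}
n_B\ll\frac{\vol_3(D_B\cap\bfxi^\perp)}{|\bfxi|_2}\ll\frac{Q^{-4\gam}}{|\bfxi|_B}.
\end{equation}
In particular $|\bfxi|_B\ll Q^{-4\gam}$.

Write $f(p)=\bfxi\cdot(1,p,\Phi(p))$. Then $\bfxi\cdot\bfy=f(p_B)z_0+\nabla f(p_B)\cdot(z_1,z_2)+jz_3$, and so
$$|\bfxi|_B\asymp Q\big(|f(p_B)|+\rho|\nabla f(p_B)|+\rho^2j\big).$$
It follows that
$$f(p_B)\ll Q^{-1-4\gam},\qquad \nabla f(p_B)\ll Q^{-3\gam},\qquad j\ll Q^{1-2\gam}.$$
If $j=0$, these bounds force $\bfxi=0$. Thus $j\geq 1$ and $\xi_1,\xi_2\ll j$. The critical point of $f$ lies within $O(1/j)$ of $p_B$, and the critical value therefore satisfies
$$\xi_0-jg^*(-\xi_1/j)+jg^*(\xi_2/j)\ll 1/j.$$
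We apply Proposition \ref{prop1} to $g^*$, and count the case $\xi_2=-\xi_1$ trivially. This shows that only $O(L^{2+\eps})$ vectors $\bfxi$ with $L\leq j<2L$ can occur.

Now fix $\bfxi$. The cells belonging to $\bfxi$ fall into $O(\log Q)$ classes, on each of which $|\bfxi|_B\asymp KQ\rho^2j$ for some $K\geq 1$. Since $Q(1,p,\Phi(p))\in D_B$ for $p\in B$, we have $f/j\ll K\rho^2$ throughout each cell of the class.

The function $f/j$ is a strictly convex function of $u$ minus a strictly convex function of $u'$, and its critical point is bounded. Substitutions $U=U(u)$ and $U'=U'(u')$ with derivatives $\asymp 1$ bring it to the shape $U^2-U'^2+{\rm const}$. So the part of a bounded region on which $f/j\ll K\rho^2$ has measure $O(K\rho^2\log Q)$, and the class has $O(K\log Q)$ cells. By (\ref{nB}), the cells belonging to $\bfxi$ contribute
$$\ll\frac{Q^{-4\gam}(\log Q)^2}{Q\rho^2j}=\frac{Q^{1-2\gam}(\log Q)^2}j.$$
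Summing over $\bfxi$ in dyadic ranges of $j\ll Q^{1-2\gam}$ completes the proof.
\end{proof}

For linear cells we prolong the line far beyond the cell. This produces many points within $Q^{-2}$ of the surface, and Proposition \ref{prop1} limits how many of those there can be.

\begin{lemma}\label{lemline}
The sum of $n_B$ over all linear cells is $O(Q^{2-4\gam/3+\eps})$.
\end{lemma}

\begin{proof}
Let $B$ be linear, and let $\Lambda_B$ be the lattice of integer points in the span of $\calP_B$. Write vectors as $(q,\bfb)$ with $\bfb\in\Z^3$. The points $\bfb/q$ with $(q,\bfb)\in\Lambda_B$ lie on a line $L_B\subset\R^3$. For a basis $(q_1,\bfb_1),(q_0,\bfb_0)$ of $\Lambda_B$, the integer vector
$$\bfm:=q_1\bfb_0-q_0\bfb_1$$
is parallel to $L_B$, and up to sign it does not depend on the basis. As $p$ is injective on $\calP$, we can write $\bfm=\Del(\bfe,\phi)$ with a unit vector $\bfe=(e_1,e_2)\in\R^2$ and $\Del\geq 1$. We parametrize $L_B$ by arc length $t$ along its projection to the $(u,u')$-plane. Let $f(t)$ be the height of $L_B$ above the graph of $\Phi$, so that $f$ agrees with $E$ at rational points. Then $f$ is linear in $t$ apart from the term $-\Phi$, and $f''',f''''\ll 1$ on the ranges used below.

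The parameters of two distinct elements of $\calP_B$ differ by at least $\Del/(4Q^2)$. Put $\ell_B:=n_B\Del/Q^2$. Taking the first, a middle and the last element of $\calP_B$, we find $t_1<t_2<t_3$ with
$$|f(t_i)|\leq\tau,\qquad t_2-t_1\geq\ell_B/16,\qquad t_3-t_2\geq\ell_B/16,\qquad t_3-t_1\ll\rho.$$
In particular $Q^{-2}\leq\ell_B\ll\rho$. At the cost of a factor $\log Q$, we consider only cells with $\ell\leq\ell_B<2\ell$ for one value of $\ell$. For these, $\Del\ll Q^2\ell$.

\smallskip
\emph{Prolonging the line.} Put $M=Q^{1/4}$. Let $\bfy_1=(q_1,\bfb_1)\in\calP_B$ have parameter $t_1$, and complete it to a basis of $\Lambda_B$ by a vector $\bfy_0$. Let $y\leq Mn_B$ be prime. For two consecutive integers $z$, the vector $y\bfy_0+z\bfy_1$ has its first coordinate $q$ in $[q_1,3q_1)$. We pick one of them with $y\nmid z$. The resulting vector is primitive, and its parameter satisfies $|t-t_1|=y\Del/(qq_1)\leq M\ell_B$. In this way we obtain a set $\calV_B\subset\Lambda_B$ of primitive vectors with $Q\leq q<6Q$, such that
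\begin{equation}\label{VB}
\sharp\calV_B\gg Mn_B/\log Q.
\end{equation}

Let $f_0$ be the polynomial of degree at most two which agrees with $f$ at $t_1,t_2,t_3$. Let $|t-t_1|\leq M\ell_B$ and $i\in\{0,1,2\}$. Newton's interpolation formula gives $f_0^{(i)}(t)\ll M^{2-i}\tau\ell^{-i}$, and Rolle's theorem gives $(f-f_0)^{(i)}(t)\ll(M\rho)^{3-i}$. Hence
\begin{equation}\label{fbounds}
f^{(i)}(t)\ll M^{2-i}\tau\ell^{-i}+(M\rho)^{3-i}.
\end{equation}
The case $i=0$ shows that $\calV_B\subset\calA$, where $\calA$ is the set of $\bfv\in\Z^4$ with $Q\leq q<6Q$, with $p(\bfv)$ within distance one of $I^2$, and with $|E(\bfv)|\leq Q^{-2}$. By Proposition \ref{prop1} we have $\sharp\calA\ll Q^{2+\eps}$.

We now fix a primitive $\bfv=(q,\bfb)\in\calA$ and bound the number of cells $B$ with $\bfv\in\calV_B$.

\smallskip
\emph{The number of lines.} Suppose that two such cells give different lines, with vectors $\bfm=\Del(\bfe,\phi)$ and $\bfm'=\Del'(\bfe',\phi')$. Using bases which contain $\bfv$, we see that $\bfm$ and $\bfm'$ are both congruent to multiples of $\bfb$ modulo $q$. Their vector product is therefore divisible by $q$. It is non-zero, since different lines through one point are not parallel. Hence
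$$|(\bfe,\phi)\times(\bfe',\phi')|\geq\frac Q{\Del\Del'}\gg Q^{-3}\ell^{-2}.$$
At the parameter of $\bfv$ we have $\phi=\bfe\cdot\nabla\Phi(p(\bfv))+f'$, and similarly for the other line. By (\ref{fbounds}) and $Q^{-2}\ll\ell\ll\rho$, we have $f'\ll 1$ and $Q^3\ell^2f'\ll Q^{-1/2}$. We conclude that $|\bfe-\bfe'|\gg Q^{-3}\ell^{-2}$.

On the other hand, with $p(\bfv)=(u,u')$, the case $i=2$ of (\ref{fbounds}) reads
$$g''(u)e_1^2-g''(u')e_2^2\ll\tau\ell^{-2}+M\rho.$$
This confines $\bfe$ to four arcs of length $O(\tau\ell^{-2}+M\rho)$. The number of lines is thus
\begin{equation}\label{lines}
\ll 1+Q^3\tau+MQ^3\rho^3\ll MQ^{-3\gam}.
\end{equation}

\smallskip
\emph{The number of cells on one line.} Fix one of these lines. Each corresponding cell contains a point of $p(\calP)$ whose parameter lies in a fixed interval of length $O(M\rho)$ around that of $\bfv$, and at this parameter $|f|\leq\tau$. Let $(u,u')$ be one such point, and put $U=e_1\sqrt{g''(u)}$ and $U'=e_2\sqrt{g''(u')}$. Then $|U|+|U'|\asymp 1$, and at this point
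$$-f''=U^2-U'^2,\qquad -f'''=\kap(u)U^3-\kap(u')U'^3.$$
Suppose that $|f''|\leq c_1s$ for a small constant $c_1$. Then $U'=\pm U+O(c_1s)$, and (\ref{kappa}) together with $|u-u'|\geq s$ gives $|f'''|\gg s$. Since $M\rho=o(s)$, in either case one of $|f''|$ and $|f'''|$ is $\gg s$ on the whole interval. The subset on which $|f|\leq\tau$ is then a union of $O(1)$ intervals of length $O((\tau/s)^{1/3})$. So the number of cells is
\begin{equation}\label{cells}
\ll 1+(\tau/s)^{1/3}\rho^{-1}\ll Q^{5\gam/3}.
\end{equation}

Combining (\ref{VB}), (\ref{lines}) and (\ref{cells}), we obtain
$$\sum_Bn_B\ll\frac{\log Q}M\sum_B\sharp\calV_B\ll\frac{\log Q}M\cdot Q^{2+\eps}\cdot MQ^{-3\gam}\cdot Q^{5\gam/3},$$
as required.
\end{proof}

The cells with $n_B\leq 2$ are covered by Lemma \ref{lemocc}, and all others by Lemmas \ref{lemplane} and \ref{lemline}. This proves Proposition \ref{prop2}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

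We put $\eta=\gam/20$ and take $m(q)$ and $w(m)$ from Lemma \ref{lemw}. Let
$$\calS_0:=\{q\in\N:\ \psi(q)\leq q^{-2+\eta}\}.$$
In view of Lemma \ref{lemw}, the next result says that in this range the variance is of the same order as the mean.

\begin{proposition}\label{prop3}
Assume (\ref{hyp}). There are numbers $\beta_q\geq 0$ with $\sum_q\beta_q\ll 1$ such that, for every finite set $\calS\subset\calS_0$,
$$\Var(\calS)\ll\sum_{q\in\calS}\big(w(m(q))\sigma(q)\psi(q)+\beta_q\big).$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lemvar}. Let $q,q'\in\calS_0$ satisfy $m(q)=m(q')=m$, and write $q=mn$ and $q'=mn'$. Then $n,n'\leq m^{2\eta}$. Bounded values of $m$ involve only boundedly many $q$ and can be absorbed into the $\beta_q$, so we assume that $m$ is large. By symmetry we take $q'\leq q$.

Let $A(a,b,q)$ be the set of $\alp\in\R$ with $q(g(a/q)+\alp)-b\in J_{a,q}$. It is an interval lying within $\psi(q)/q\leq m^{-3+\eta}$ of the point $b/q-g(a/q)$. By periodicity,
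\begin{equation}\label{overlap}
\int_0^1\nu_q\nu_{q'}\d\alp=\sum_{a,a'}\ \sum_{0\leq b<q}\ \sum_{b'\in\Z}|A(a,b,q)\cap A(a',b',q')|.
\end{equation}
To each non-zero term we attach the vector
$$\bfy=(r,\ an',\ a'n,\ bn'-b'n),\qquad r=mnn'\leq m^{1+4\eta}.$$
It satisfies $p(\bfy)=(a/q,a'/q')$, and
$$|E(\bfy)|=\Big|\frac bq-g\Big(\frac aq\Big)-\frac{b'}{q'}+g\Big(\frac{a'}{q'}\Big)\Big|\leq 2m^{-3+\eta}\leq r^{-3+\gam}.$$

Consider first the terms with $a/q=a'/q'$. Here $E(\bfy)$ is an integer multiple of $1/r$, so that $b/q=b'/q'$ as well. Both fractions then have denominator dividing $\gcd(q,q')$, and there are $O(\gcd(q,q')^2)$ such terms. Each is at most $2\psi(q)/q$, and
$$\sum_{q'\leq q}\gcd(q,q')^2\leq\sum_{d\mid q}d^2\cdot\frac qd=q\sigma(q).$$
For given $q$, these terms therefore contribute $O(w(m(q))\sigma(q)\psi(q))$ to the bound in Lemma \ref{lemvar}.

Now consider the terms with $a/q\neq a'/q'$, for all $q,q'\in\calS_0$ with $M\leq m<2M$. By Proposition \ref{prop2}, the number of possible vectors $\bfy$ is
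$$\ll M^{(1+4\eta)(2-\gam)+\eps}\leq M^{2-12\eta+\eps}.$$
Given $\bfy$, there are $O(M^\eps)$ choices for $(m,n,n')$ and then $O(M^{1+2\eta})$ choices for $b$. These determine $a$, $a'$ and $b'$. Each term of (\ref{overlap}) is $O(M^{-3+\eta})$ and carries a weight $w(m)\ll M^\eta$. The total is $O(M^{-8\eta+\eps})$, and this is summable over dyadic $M$. We finish by including in $\beta_q$ the weighted sum of all these terms which belong to $q$, together with $q^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\Psi$ is bounded, then $\sum_q\nu_q$ is integrable on $[0,1]$ and there is nothing to prove. Otherwise we use the following form of the G\'al--Koksma lemma \cite[Lemma 1.5]{Har}. Suppose that $\varphi_q\geq\mu_q$, that $\sum_q\varphi_q=\infty$, and that $\Var(\calS)\ll\sum_{q\in\calS}\varphi_q$ for every finite interval $\calS$ of integers. Then for almost all $\alp$, as $Q\to\infty$,
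\begin{equation}\label{GalK}
\sum_{q\leq Q}(\nu_q(\alp)-\mu_q)\ll\Big(\sum_{q\leq Q}\varphi_q\Big)^{1/2+\eps}+\max_{q\leq Q}\mu_q.
\end{equation}
We split $\calS$ into its parts inside and outside $\calS_0$. By Proposition \ref{prop3} and (\ref{crude}), we may take $\varphi_q$ to be a large constant times
$$w(m(q))\sigma(q)\psi(q)+\beta_q\quad(q\in\calS_0),\qquad q\psi(q)+q^\eps\int_0^1\nu_q^2\d\alp+q^{-4}\quad(q\notin\calS_0).$$

For a power of two $X$, put $\Psi_X=X^2\psi(X)$. Since $\psi$ is non-increasing, we have $\sum_{X\leq Q}\Psi_X\ll\Psi(Q)$. By Lemma \ref{lemw}, the $q\in\calS_0$ contribute $O(1+\Psi(Q))$ to $\sum_{q\leq Q}\varphi_q$.

If $[X,2X)$ contains some $q\notin\calS_0$, then $\Psi_X\gg X^\eta$. By (\ref{block}), all such $q$ in this range contribute
$$\ll X^\eps\Psi_X(1+\Psi_X/X)\ll\Psi_X^{1+\eps/\eta}(1+\Psi_X/X).$$
We always have $\Psi_X/X\leq\Psi_X^{1/2}$, and we have $\Psi_X/X\ll 1$ if $\psi(q)\ll 1/q$. So $\sum_{q\leq Q}\varphi_q$ is $O(1+\Psi(Q)^{3/2+\eps})$ in general, and $O(1+\Psi(Q)^{1+\eps})$ in the latter case. Finally $\mu_q^2\ll q^2\psi(q)\ll\Psi(q)$, and the theorem follows from (\ref{GalK}).
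\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first find a suitable arc. The polynomial $f(u,v)=F(u,v,1)$ is irreducible of degree $k$ and takes both signs, so it has infinitely many real zeros. It depends on $v$, as otherwise it would be linear. Hence only finitely many of its zeros are zeros of $f_v=\partial f/\partial v$. There is thus an analytic function $g$ on some interval with $f(u,g(u))=0$ and $f_v(u,g(u))\neq 0$.

If $g'''$ vanished identically, then $f$ would be a constant multiple of the polynomial $v-g(u)$, and $F$ would have the excluded shape. So we may shrink the interval until $g''g'''$ has no zeros. If $2g''g''''-3(g''')^2$ vanished identically, then $|g''|^{-1/2}$ would be linear and non-constant. Then $g(u)=c_1\log|u-u_0|+c_2u+c_3$ with $c_1\neq 0$, which is not an algebraic function. Hence (\ref{hyp}) holds on some compact interval $I$.

We may restrict $\alp$ to a bounded interval. Let $\bfx=(a,b,q)$ with $u=a/q\in I$, and suppose that $t=q(g(u)+\alp)-b$ satisfies $|t|\leq 1/2$. Then $q\leq|\bfx|\leq Cq$ for a fixed integer $C$, and
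\begin{equation}\label{value}
F_\alp(\bfx)=q^kf\big(u,g(u)-t/q\big)=-q^{k-1}t\big(f_v(u,g(u))+O(1/q)\big).
\end{equation}

(a) Put $\psi_0(n)=\tet(n)n^{1-k}$, and assume (\ref{series}). Let $\psi(q)=c\psi_0(Cq)$ with a small constant $c>0$. By monotonicity, $\Psi$ is unbounded. Take $J_{a,q}=[-\psi(q),\psi(q)]$ if $\gcd(a,q)=1$, and $J_{a,q}=\emptyset$ otherwise. For large $X$ there are $\gg X^2$ reduced fractions in $I$ with denominator in $[X,2X)$. Hence $\sum_{q\leq Q}\mu_q\gg\Psi(Q)$ for large $Q$. For almost all $\alp$, Theorem \ref{thm2} and (\ref{value}) now give infinitely many primitive $\bfx$ with
$$|F_\alp(\bfx)|<q^{k-1}\psi_0(Cq)\leq\tet(|\bfx|).$$

Now suppose that (\ref{series}) fails. Let $\Omega$ be a closed rectangle with rational corners on which $f_v\neq 0$. Consider solutions $\bfx=(a,b,q)$ with $q\geq 1$ and $(a/q,b/q-\alp)\in\Omega$. They satisfy $f(a/q,b/q-\alp)\ll\psi_0(q)/q$, which confines $\alp$ to a set of measure $O(\psi_0(q)/q)$. For each $q$ there are $O(q^2)$ pairs $(a,b)$, and $\sum_qq\psi_0(q)$ converges. By the Borel--Cantelli lemma, almost every $\alp$ admits only finitely many such solutions, simultaneously for all $\Omega$. Up to the symmetry $\bfx\mapsto-\bfx$, any cone as in the statement is covered by finitely many of these rectangles.

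(b) Take $\psi(q)=q^{-2}(\log q)^{1+\eps}$ for large $q$, and $J_{a,q}=[-\psi(q),\psi(q)]$. The sum of $\nu_q$ over $Q\leq q<2Q$ has mean $\asymp(\log Q)^{1+\eps}$. By Proposition \ref{prop3} and Lemma \ref{lemw}, its variance is $O((\log Q)^{1+\eps})$. So by Chebyshev's inequality it vanishes on a subset of $[0,1]$ of measure $O((\log Q)^{-1-\eps})$. This is summable as $Q$ runs over the powers of two, and the claim follows from the Borel--Cantelli lemma and (\ref{value}).

(c) Let $k=3$ and fix rational numbers $\xi_1<\xi_2$. Take $\psi(q)=C_1q^{-2}$ for large $q$, where $C_1$ is large in terms of $\xi_1$ and $\xi_2$. For large $q$ and $\gcd(a,q)=1$, let $J_{a,q}$ be the set of $t\in[-\psi(q),\psi(q)]$ with
$$\xi_1<q^3f\big(a/q,g(a/q)-t/q\big)<\xi_2.$$
Let all other $J_{a,q}$ be empty. The middle expression is monotonic in $t$, so by (\ref{value}) this set is an interval of length $\asymp q^{-2}$. Hence $\sum_{q\leq Q}\mu_q\asymp\Psi(Q)\asymp\log Q$. By Theorem \ref{thm2}, for almost all $\alp$ there are infinitely many primitive $\bfx$ with $\xi_1<F_\alp(\bfx)<\xi_2$. There are only countably many pairs $(\xi_1,\xi_2)$, and the proof is complete.
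\end{proof}

For the irreducible quadratic forms excluded from Theorem \ref{thm1}, the argument for part (b) still applies with (\ref{crude}) and (\ref{block}) in place of Proposition \ref{prop3}. It gives the bound $P^{-1+\eps}$.

\section{Simultaneous approximation on a generic translate}

Let $W_\alp(\lam)$ be the set of $u\in I$ such that
$$\max\big(\Vert qu\Vert,\Vert q(g(u)+\alp)\Vert\big)<q^{-\lam}$$
for infinitely many $q\in\N$. For $1/2\leq\lam<1$ this set has Hausdorff dimension $(2-\lam)/(1+\lam)$ for every $\alp$, by \cite{BDV}. For $\lam>1$ the answer depends on the arithmetic of the curve. The dimension is $1/(1+\lam)$ for the unit circle \cite{DD}, while the set is empty for the circle $u^2+v^2=3$. On a generic translate, the first formula persists until it reaches zero.

\begin{theorem}\label{thm3}
Assume that $g''$ has no zeros in $I$. Then for almost all $\alp$ one has
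$$\dim W_\alp(\lam)=\frac{2-\lam}{1+\lam}\qquad\text{for all }1\leq\lam\leq 2.$$
\end{theorem}

\begin{proof}
By monotonicity in $\lam$, it is enough to treat a fixed rational $\lam\in[1,2)$.

Every $u\in W_\alp(\lam)$ lies within $q^{-1-\lam}$ of $a/q$ for infinitely many pairs $(a,q)$ with $a\ll q$ and $\Vert q(g(a/q)+\alp)\Vert\ll q^{-\lam}$. The sum of $q^{-(1+\lam)d}$ over all such pairs has mean $\ll\sum_qq^{1-\lam-(1+\lam)d}$ over $\alp\in[0,1]$. This is finite for $d>(2-\lam)/(1+\lam)$, which gives the upper bound.

For the lower bound, fix $0<\eta_1<(2-\lam)/2$ and a small constant $c>0$. Let $Q$ be a large power of two, and put $\del=c(2Q)^{-\lam}$. Partition $I$ into intervals $I'$ of equal length $\ell\asymp Q^{\lam-2+\eta_1}$. Let $N_{I'}(\alp)$ be the number of pairs $(a,q)$ with
\begin{equation}\label{good}
Q\leq q<2Q,\qquad a/q\in I',\qquad \Vert q(g(a/q)+\alp)\Vert\leq\del.
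\end{equation}
Since $\ell Q\to\infty$, its mean is $\asymp\del Q^2\ell\asymp Q^{\eta_1}$.

We apply (\ref{crude}) to each $I'$ and sum. The counting functions are non-negative, so the sum of their squares is at most the square of their sum. By (\ref{block}), the variances of the $N_{I'}$ therefore add up to
$$\ll\del Q^{2+\eps}+\ell^{-1}Q^{-3}\ll\del Q^{2+\eps}.$$
By Chebyshev's inequality, the total length of the $I'$ with $N_{I'}(\alp)=0$ has mean
$$\ll\ell\del Q^{2+\eps}Q^{-2\eta_1}\ll Q^{\eps-\eta_1}.$$
This is summable over $Q$. Hence, for almost all $\alp$, almost every $u\in I$ lies within $\ell$ of a fraction satisfying (\ref{good}), for all large $Q$.

Consider the balls of radius $cq^{-1-\lam}$ around these fractions. If $c$ is small enough, every point of $I$ lying in infinitely many of them belongs to $W_\alp(\lam)$. Put $d=(2-\lam-2\eta_1)/(1+\lam)$. For large $Q$ the $d$-th powers of the radii exceed $\ell$, so the balls with these enlarged radii cover almost every point of $I$ infinitely often. In this situation, the mass transference principle \cite{BV} states that the points of $I$ lying in infinitely many of the original balls form a set of infinite $d$-dimensional Hausdorff measure. We conclude by letting $\eta_1$ tend to zero along a sequence.
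\end{proof}

\end{document}
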